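\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\par\smallskip\noindent\emph{Proof.}}{\hfill\qed\par\smallskip}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\Qb{\overline{\Q}}
\def\cB{{\mathscr B}}
\def\cC{{\mathscr C}}
\def\cE{{\mathscr E}}
\def\cG{{\mathscr G}}
\def\cO{{\mathscr O}}
\def\cS{{\mathscr S}}
\def\fm{{\mathfrak m}}
\def\ve{\varepsilon}
\def\ot{\otimes}
\def\reg{\mathrm{reg}}
\def\vol{\mathrm{vol}}
\def\Li{\mathrm{Li}}
\def\LI{\mathbf{LI}}
\def\dlog{d\!\log}

\begin{document}
\title[Linear independence of $p$-adic regulators]{Bloch groups and linear independence of $p$-adic regulators in bounded length}
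\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finitely many elements of bounded length in the Bloch group of $\Qb$ have $\Q_p$-linearly independent $p$-adic regulators, unless they satisfy one of finitely many linear equations with integer coefficients. This holds for every $p$ over fields of bounded ramification at $p$. For large $p$ it holds over all fields disjoint from $\Q(\zeta_p)$, and for all hyperbolic $3$-manifolds of bounded volume.
\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a number field. By Suslin \cite{Su}, the group $K_3(F)\ot\Q$ is spanned by sums
\[
\beta=[z_1]+\cdots+[z_N],\qquad \sum_{j=1}^N z_j\wedge(1-z_j)=0 .
\]
We call $N$ the {\it length} of the sum. Borel's theorem \cite{Bo} implies that the Bloch--Wigner dilogarithm gives an injective map on $K_3(F)\ot\R$. Coleman's dilogarithm $D_p$ \cite{Co} gives in the same way a {\it $p$-adic regulator}
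\[
\reg_p:K_3(F)\ot\Q_p\longrightarrow F\ot\Q_p ,
\]
which Besser and de Jeu \cite{BJ} compared with the syntomic regulator. Injectivity of the $p$-adic regulator is the analogue for $K_3$ of Leopoldt's conjecture. It goes back to Schneider \cite{Sch} and Soul\'e \cite{So}; see Calegari \cite{Ca} for an account. It is known when $p$ does not divide the class number of $F(\zeta_p)$ (\cite{Ca}), and there are numerical verifications (\cite{BBJR}). Schneider proved the corresponding statement for $K_{2n-1}(F)$ for all but finitely many $n$, which says nothing about $n=2$. The conjecture is open even for imaginary quadratic fields, where it amounts to the non-vanishing of a $p$-adic $L$-value at $s=2$. It is also the hypothesis in Liu's work \cite{Liu} on the profinite invariance of hyperbolic volume.

\medskip

In this paper we fix $p$, bound the length, and let $F$ vary with no bound on its degree. Let $\beta_1,\ldots,\beta_r$ have length at most $N$. Our main theorem says that, unless the $\beta_i$ satisfy one of finitely many equations $\sum b_i\beta_i=\gamma$ with $b\in\Z^r\setminus\{0\}$, the numbers
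\[
1,\ D_p(\iota\beta_1),\ \ldots,\ D_p(\iota\beta_r)
\]
are linearly independent over $\Q_p$ for most embeddings $\iota:\Qb\to\Qb_p$. We prove this for every $p$ when the fields have bounded ramification at $p$, and for all large $p$ when they satisfy $F\cap\Q(\zeta_p)=\Q$. The precise statement is Theorem \ref{main}. It follows that all combinations $\sum a_i\beta_i$ with $a_i\in\Q_p$ which are killed by $\reg_p$ lie in one finite-dimensional space (Corollary \ref{main-cor}). Note that there is no restriction on the coefficients $a_i$. For Bloch invariants of hyperbolic $3$-manifolds no hypothesis on the field is needed, and we obtain a $p$-adic analogue of the finiteness theorem of J{\o}rgensen and Thurston (Theorem \ref{hyp-thm}, Corollary \ref{hyp-cor}). We do not prove the whole conjecture: the length has to be bounded, and our argument does not determine the finitely many exceptions.

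The proof uses the symplectic description of the Bloch group due to Neumann and Zagier \cite{NZ}: the point $(z_j,1-z_j)_j$ lies on a torsion coset of a Lagrangian subtorus. We first shorten the sum until this point is {\it rigid} (\S\ref{bloch-sect}). Rigid points have bounded height, and they are nearly unramified at most places above a large prime (\S\ref{height-sect}). Given a sequence of counterexamples, we then take two steps. We pass to a $p$-adic limit and derive a differential equation for $(p^{-2}\sigma-1)D_p$, where $\sigma$ is the Frobenius. A linear relation forces a certain subtorus to be isotropic (\S\ref{pf1-sect}). The second step uses points of small height to turn this subtorus into a functional equation of the dilogarithm (\S\ref{pf2-sect}).

Several ingredients are adapted from earlier work. The height bound follows the method of Habegger \cite{Ha}; for Dehn fillings such a bound is due to Jeon \cite{Je}. Using Frobenius as a difference operator in problems of Manin--Mumford type goes back to Buium \cite{Bu}, Hrushovski \cite{Hr} and Scanlon \cite{Sca}; see also Dogra and Saha \cite{DS}. Differential equations for Frobenius-modified regulators were used for $K_2$ of curves by Asakura and Miyatani \cite{AM}. The product formula argument in Lemma \ref{small-lem} is a variant of those in \cite{AD} and \cite{BZ}.

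\subsection*{Notation.}
We regard $\Qb$ as a subfield of $\C$, and write $A_\Q=A\ot\Q$ for an abelian group $A$. Let $\cO$ be the valuation ring of $\Qb_p$, with $|p|=p^{-1}$, and take the branch of the logarithm with $\log p=0$. Let $\mu'$ be the group of roots of unity of order prime to $p$. For $e\geq1$ put
\[
H_e:=\{w\in\Qb_p^\times\mid w^e\in p^\Z\cdot\mu'\cdot(1+p\cO)\}.
\]
Given $e_0$, there is an $e$ such that $H_e$ contains the multiplicative group of every extension of $\Q_p$ with ramification index at most $e_0$.

The embeddings $\iota:\Qb\to\Qb_p$ form a torsor under $\mathrm{Gal}(\Qb/\Q)$. ``Measure'' refers to the invariant probability measure on it. If $h$ is the absolute logarithmic height, then
\begin{equation}\label{height-eq}
\int\log^+|\iota w|^{\pm1}\,d\iota\leq h(w),\qquad w\in\Qb^\times .
\end{equation}
A sequence of points of an irreducible variety is {\it generic} if each proper closed subset contains only finitely many of its terms. Every sequence in a variety has a subsequence which is generic in an irreducible closed subvariety.

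\section{Bloch group and Lagrangian subtori}\label{bloch-sect}
\subsection{Dilogarithms}
Let $\cB$ be the Bloch group of $\Qb$ with rational coefficients. It is the kernel of
\[
\Q[\Qb\setminus\{0,1\}]\longrightarrow{\textstyle\bigwedge^2}\Qb^\times_\Q,\qquad [z]\longmapsto z\wedge(1-z)
\]
modulo the five-term relations, and $\cB\cong K_3(\Qb)_\Q$. An element of $\cB$ is zero if the Bloch--Wigner function $D_\infty$ vanishes on all its Galois conjugates (\cite{Bo}, \cite{Su}; see \cite{Za}).

Let $\Li_2$ be Coleman's dilogarithm on $\Qb_p\setminus\{0,1\}$, and put
\[
D_p(z):=\Li_2(z)+\tfrac12\log z\,\log(1-z).
\]
We use the following facts from \cite{Co} \S6 and \cite{BJ} \S2. For the membership in (D2), see also \cite{AM} \S2.2.
\begin{description}
\item[(D1)] $\Li_2(z)=\sum_{n\ge1} z^n/n^2$ for $|z|<1$. On each residue disc with $|z|=|1-z|=1$, it is analytic and $d\Li_2=-\log(1-z)\,\dlog z$.
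\item[(D2)] On these discs $\Li_2(z)-p^{-2}\Li_2(z^p)=\ln_2^{(p)}(z)$, where
$\ln_k^{(p)}(z)=\sum_{p\nmid n}z^n/n^k$ belongs to $\Z_p\langle z,(1-z)^{-1}\rangle$.
\item[(D3)] $D_p$ satisfies the five-term relation and $D_p(1-z)=D_p(1/z)=-D_p(z)$. It commutes with $\mathrm{Gal}(\Qb_p/\Q_p)$.
\end{description}
Thus $D_p(\iota\beta)$ is defined for $\beta\in\cB$, and $\reg_p(\beta):=(D_p(\iota\beta))_\iota$.

\subsection{Symplectic forms}
Put $X=X_N:=(\bP^1_\Q\setminus\{0,1,\infty\})^N$, and embed it in $\mathbb G_m^{2N}$ by
\[
P=(z_1,1-z_1,\ldots,z_N,1-z_N).
\]
Let $V=\Q^{2N}$ be the Lie algebra of this torus and $\Xi=\Z^{2N}\subset V^\vee$ its character lattice. For $\chi\in\Xi$ we write $x^\chi$ for the value of $\chi$ at $P(x)$. The annihilator in $V^\vee$ of a subspace $T$ is denoted by $T^\perp$. For a vector $a=(a_1,\ldots,a_N)$ put
\[
\omega_a(v,v'):=\sum_ja_j(v_{2j-1}v'_{2j}-v_{2j}v'_{2j-1}).
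\]
The tangent spaces of $X$ are isotropic for every $\omega_a$. If $a\in\Q^N$, the map $\chi\mapsto x^\chi$ sends $\omega_a\in\bigwedge^2V^\vee$ to
\[
\delta_a(x):=\sum_ja_j\,z_j\wedge(1-z_j).
\]
We omit the index when $a=(1,\ldots,1)$. The words isotropic and Lagrangian refer to $\omega$ unless stated otherwise, and $\cG$ is the Lagrangian Grassmannian.

A {\it Bloch point} is a point $x\in X(\Qb)$ with $\delta(x)=0$. We call it a {\it presentation of length $N$} of the class $\sum[z_j]\in\cB$. For a Bloch point, the annihilator of $\{\chi\mid x^\chi\text{ is torsion}\}$ is isotropic. Hence there is a Lagrangian $\Lambda\subset V$ such that $x^\chi$ is a root of unity for all $\chi\in\Xi\cap\Lambda^\perp$. We then say that $x$ is {\it attached to} $\Lambda$.

Let $C$ be an algebraically closed subfield of a field $K$ of characteristic zero. For $x\in X(K)$, let $T(x/C)\subset V$ be the annihilator of $\{\chi\in\Xi\mid x^\chi\in C\}$. It is zero if and only if $x\in X(C)$. The next lemma rests on the argument of Ax \cite{Ax}.

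\begin{lem}\label{ax-lem}
Suppose that $C$ is the common kernel of a set $\Delta$ of derivations of $K$. Let $a\in C^N$, and let $\Lambda'\subset V_C$ be an $\omega_a$-isotropic subspace with $\partial\log P(x)\in\Lambda'_K$ for all $\partial\in\Delta$. Then $\omega_a$ vanishes on $T=T(x/C)$.
\end{lem}
\begin{pf}
Put $\lambda=\dlog P(x)\in T\ot\Omega^1_{K/C}$. Let $\Theta\subset T_K$ be the space of values of $\lambda$ on all $C$-derivations of $K$. It is tangent to $X$, hence $\omega_a$-isotropic. We claim that
\begin{equation}\label{ax-eq}
\Theta+A_K=T_K
\end{equation}
for any subspace $A\subset T_C$ such that $\lambda(\partial)\in A_K$ for all $\partial\in\Delta$.

Let $(\chi_k)$ be a basis of $(T_C/A)^\vee$. The forms $\chi_k(\lambda)$ are linearly independent over $C$. Indeed, by taking residues, so are the logarithmic differentials of any elements which are multiplicatively independent modulo $C^\times$. These forms are closed and vanish on $\Delta$, so the Lie derivatives along $\Delta$ kill them. Apply these Lie derivatives to a shortest $K$-linear relation having one coefficient equal to $1$. We find that all its coefficients lie in $C$. Hence the $\chi_k(\lambda)$ are independent over $K$, which is \eqref{ax-eq}.

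Take $A=\Lambda'\cap T_C$. For $\partial\in\Delta$, the vector $\lambda(\partial)$ lies in both of the isotropic spaces $\Theta$ and $A_K$. By \eqref{ax-eq} it is orthogonal to $T_K$. So we may apply \eqref{ax-eq} again, with $A$ the radical of $\omega_a$ on $T_C$. Since $\Theta$ is isotropic, so is $T_K$.
\end{pf}

\begin{lem}\label{tame-lem}
Let $b\in\Z^N$, and suppose that $\omega_b$ vanishes on $T=T(x/C)$. Then $\delta_b(x)\in\bigwedge^2\Gamma_\Q$, where $\Gamma=\{x^\chi\mid\chi\in\Xi\cap T^\perp\}\subset C^\times$.
\end{lem}
\begin{pf}
As $\mathrm{ord}$ runs over the discrete valuations of $C(x)/C$, the vectors $v=\mathrm{ord}\,P(x)$ span $T$. Choose a basis $(v_k)$ of $T$ among them and put $\alpha_k=\omega_b(v_k,\cdot)\in\Xi\cap T^\perp$. For the corresponding valuation we have
\[
x^{\alpha_k}=\prod_j\left((1-z_j)^{\mathrm{ord}\,z_j}\,z_j^{-\mathrm{ord}(1-z_j)}\right)^{b_j}.
\]
Each factor has residue $\pm1$, and $x^{\alpha_k}\in C$. Hence $x^{\alpha_k}=\pm1$. Choose $\xi_k\in V^\vee$ dual to the $v_k$. Contraction with each $v_k$ kills $\omega_b-\sum\xi_k\wedge\alpha_k$, so this element lies in $\bigwedge^2T^\perp$. Its image is $\delta_b(x)$.
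\end{pf}

\begin{lem}\label{const-lem}
Let $Y\subset X_{\Qb}$ be an irreducible subvariety, and suppose that $\delta_b$ vanishes at its generic point. Then the class $\sum b_j[z_j(y)]\in\cB$ is independent of $y\in Y(\Qb)$. If $Y$ is a curve, one obtains the same class at the points of its closure in $(\bP^1)^N$, on omitting the terms with $z_j(y)\in\{0,1,\infty\}$.
\end{lem}
\begin{pf}
This is well known. The sums lie in $\cB$ by specialization. At a boundary point one specializes by taking leading coefficients along a branch, and this sends $z_j\wedge(1-z_j)$ to $0$ for the omitted terms. The function $D_\infty$ is continuous on $\bP^1(\C)$ and vanishes at $0,1,\infty$. Its differential $\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z$ depends only on $z\wedge(1-z)$. So $\sum b_jD_\infty(z_j)$ is constant on the closure of each Galois conjugate of $Y$, and the classes agree.
\end{pf}

\subsection{Rigid points}\label{rigid-sect}
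For a subspace $T\subset V$ put
\[
X_T(x):=\{y\in X\mid y^\chi=x^\chi\text{ for all }\chi\in\Xi\cap T^\perp\}.
\]
\begin{defn}
A geometric point $x$ of $X$ is {\rm rigid} if it is isolated in $X_T(x)$ for every isotropic subspace $T\subset V$.
\end{defn}
If $x\in X(K)$ is rigid and $T(x/C)$ is isotropic, then $x\in X(C)$. Indeed $X_{T(x/C)}(x)$ contains the Zariski closure of $x$ over $C$.

Let $k$ be an algebraically closed field of characteristic zero and $(x,\Lambda)\in(X\times\cG)(k)$. Let $I(x,\Lambda)\subset k[[t_1,\ldots,t_N]]$ be the ideal generated by
\[
\chi\big(\log(P(x+t)/P(x))\big),\qquad\chi\in\Lambda^\perp .
\]
Write $\fm=(t_1,\ldots,t_N)$. Let $\Sigma_m\subset X\times\cG$ be the locus where $I+\fm^m$ has colength at least $m$. It is defined by the vanishing of minors, so it is closed. Outside $\Sigma_m$ we have $\fm^{m-1}\subset I$ by Nakayama's lemma. Hence the $\Sigma_m$ decrease, and their intersection is the locus where $I$ has infinite colength. We fix $m=m(N)\geq2$ such that $\Sigma_m$ equals this intersection.

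\begin{prop}\label{open-prop}
A point $x$ is rigid if and only if $I(x,\Lambda)$ has finite colength for every $\Lambda\in\cG(k)$. The rigid points form an open subset $U=U_N\subset X$. Moreover, finitely many subspaces $T$ suffice in the definition of rigidity.
\end{prop}
\begin{pf}
If $x$ is not isolated in $X_T(x)$, then $I(x,\Lambda)$ has infinite colength for any Lagrangian $\Lambda\supset T$. Conversely, suppose that the colength is infinite. Then there is a non-constant arc $\gamma\in X(k[[s]])$ through $x$ with $\frac{d}{ds}\log P(\gamma)\in\Lambda\ot k[[s]]$. By Lemma \ref{ax-lem}, $T=T(\gamma/k)$ is isotropic. Since $\gamma$ lies in $X_T(x)$, the point $x$ is not rigid.

The non-rigid locus is thus the projection of $\Sigma_m$, which is closed as $\cG$ is projective. It is also the union of the countably many closed sets $\{x\mid\dim_xX_T(x)>0\}$. Looking at complex points, we see that finitely many of these cover it.
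\end{pf}

\begin{prop}\label{short-prop}
There is a constant $d_N$ with the following property. If $\beta\in\cB$ has a presentation of length at most $N$ over a number field $F$, then it has a rigid presentation of length at most $N$ over an extension of $F$ of degree at most $d_N$.
\end{prop}
\begin{pf}
The empty presentation is rigid. So it is enough to shorten a non-rigid presentation $x\in X(F)$ over an extension of bounded degree. Take $T$ from the finite list of Proposition \ref{open-prop} with $\dim_xX_T(x)>0$. Cut $X_T(x)$ successively by the hyperplanes $z_j=z_j(x)$ until the dimension at $x$ is one. We obtain a scheme $Z$ defined over $F$ by equations of bounded degree.

Let $Y$ be a one-dimensional component of $Z_{\Qb}$ through $x$. By Lemma \ref{tame-lem}, the value of $\delta$ at its generic point lies in $\bigwedge^2\Qb^\times_\Q$. Hence it equals $\delta(x)=0$. By Lemma \ref{const-lem}, any boundary point of $Y$ in $(\bP^1)^N$ gives a shorter presentation of $\beta$. The boundary points of all one-dimensional components of $Z_{\Qb}$ form a $\mathrm{Gal}(\Qb/F)$-stable set, whose size is bounded by B\'ezout's theorem. So they have bounded degree over $F$.
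\end{pf}

\section{Linear independence of $p$-adic regulators}
\subsection{Main Theorem}
\begin{defn}
Let $p$ be a prime, $r\geq1$ and $\ve>0$. A subset $\cS\subset\cB$ satisfies $\LI(p,r,\ve)$ if, for each finite extension $E\subset\Qb_p$ of $\Q_p$, there is a finite set $\cE\subset(\Z^r\setminus\{0\})\times\cB$ with the following property. Let $\beta_1,\ldots,\beta_r\in\cS$ satisfy
\[
b_1\beta_1+\cdots+b_r\beta_r\ne\gamma\quad\text{for all }(b,\gamma)\in\cE .
\]
Then the images of $D_p(\iota\beta_1),\ldots,D_p(\iota\beta_r)$ in $\Qb_p/E$ are linearly independent over $\Q_p$ for all $\iota$ outside a set of measure at most $\ve$.
\end{defn}

\begin{thm}\label{main}
Let $N,r\geq1$ and $\ve>0$.
\begin{enumerate}
\item Let $p$ be any prime and $e_0\geq1$. Let $\cS$ be the set of classes with a presentation of length at most $N$ over some number field whose ramification indices above $p$ are at most $e_0$. Then $\cS$ satisfies $\LI(p,r,\ve)$.
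\item Let $\cS_p$ be the set of classes with a presentation of length at most $N$ over some number field $F$ such that $F\cap\Q(\zeta_p)=\Q$. There is a constant $p_0=p_0(N,r,\ve)$ such that $\cS_p$ satisfies $\LI(p,r,\ve)$ for every prime $p>p_0$.
\end{enumerate}
\end{thm}

\begin{rem}
If all $z_j$ and $1-z_j$ are units at $\iota$, then $D_p(\iota\beta)$ is the syntomic regulator of $\beta$, up to a non-zero rational factor which depends only on normalizations (\cite{BJ} \S1). The proofs of (2) and of Theorem \ref{hyp-thm} use only such embeddings. So these two statements hold for the syntomic regulator as well.
\end{rem}

\subsection{Kernel of the regulator}
\begin{cor}\label{main-cor}
Suppose that $\cS$ satisfies $\LI(p,r',1/2)$ for all $r'\leq r$.
\begin{enumerate}
\item For each finite extension $E$ of $\Q_p$, only finitely many $\beta\in\cS$ have $D_p(\iota\beta)\in E$ for all $\iota$. In particular $\reg_p$ has finite fibers on $\cS$.
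\item There is a finite-dimensional subspace $W\subset\cB$ such that
\[
\sum_{i=1}^ra_i\,\reg_p(\beta_i)=0\quad\Longrightarrow\quad\sum_{i=1}^ra_i\ot\beta_i\in\Q_p\ot W
\]
for all $\beta_i\in\cS$ and all $a_i\in\Q_p$.
\end{enumerate}
\end{cor}
\begin{pf}
For a fixed $\beta$, the values $D_p(\iota\beta)$ form a finite set. So (1) is the case $r'=1$.

For (2) we define finite-dimensional spaces $W_0=0\subset W_1\subset\cdots$ as follows. Given $W_k$, choose a finite extension $E_k$ containing all $D_p(\iota W_k)$. Let $W_{k+1}$ be spanned by $W_k$ and the classes $\gamma$ in the exceptional sets for $E_k$ and $r'\le r$. We show that $W=W_r$ works.

For some $k\leq r$, the $\beta_i$ have the same rank modulo $W_k$ as modulo $W_{k+1}$. Let $(\beta_i)_{i\in I}$ be a basis of their span modulo $W_{k+1}$. Then $\sum a_i\ot\beta_i\equiv\sum_{i\in I}c_i\ot\beta_i$ modulo $\Q_p\ot W_k$, for some $c_i\in\Q_p$. If the regulator vanishes, then $\sum_Ic_iD_p(\iota\beta_i)\in E_k$ for all $\iota$. Since $(\beta_i)_{i\in I}$ satisfies no exceptional equation for $E_k$, all $c_i$ are zero.
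\end{pf}

\section{Heights and ramification of rigid points}\label{height-sect}
\subsection{Bounded height}
Let $h(x)$ be the maximum of the heights of the $2N$ coordinates of $P(x)$.
\begin{prop}\label{height-prop}
The function $h$ is bounded on the rigid Bloch points of $X_N$.
\end{prop}
\begin{pf}
Suppose that $x_n$ is a rigid Bloch point attached to $\Lambda_n$, and that $h(x_n)\to\infty$. Passing to a subsequence, we may assume the following: $(x_n)$ is generic in an irreducible variety $Y$ of dimension $d\ge1$; $\Lambda_n$ converges to some $\Lambda\in\cG(\R)$; and $h(x_n)=h(w(x_n))$ for a fixed coordinate $w$ of $P$.

By Proposition \ref{open-prop}, the locally defined map $\log P:Y(\C)\to V_\C/\Lambda_\C$ has discrete fibers on $Y\cap U$. So there are a smooth point $y\in Y(\C)$ and real forms $\chi_1,\ldots,\chi_d\in\Lambda^\perp$ such that the $\chi_i(\log(P/P(y)))$ are local coordinates at $y$. The constants $c,c',J>0$ below depend only on these data.

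Let $\eta>0$ be small. Choose a large integer $q$ and $\psi_i\in\Xi$ with $\|\psi_i/q-\chi_i\|_1<\eta$. Let $f_i$ be the function $x\mapsto x^{\psi_i}$ on $Y$. For large $n$ there is an element of $\Lambda_n^\perp$ within $\eta$ of $\chi_i$. Therefore
\begin{equation}\label{height-eq1}
h(f_i(x_n))\leq2q\eta\,h(x_n).
\end{equation}
Near $y$, the image of the map $\big(q^{-1}\psi_i(\log(P/P(y)))\big)_i$ contains a polydisc whose radius is independent of $\eta$ and $q$. Counting translates by $(2\pi\sqrt{-1}/q)\Z^d$ in this polydisc, we see that $f=(f_i):Y\to\mathbb G_m^d$ is dominant of degree at least $cq^d$.

Choose monomials $u_1,u_2,\ldots$ in $P$ which form a basis of $\Qb(Y)$ over $\Qb(f)$. For a large integer $k$, let $A$ be the $\Qb$-span of the functions $u_sf^\alpha$ with $0\leq\alpha_i<k$. Then $\dim A\geq c(qk)^d$. The spaces $w^jA$ with $0\leq j\leq qk$ lie in the span of the monomials with exponents of size $O(qk)$. On $Y$ this span has dimension at most $c'(qk)^d$. Put $J=\lceil c'/c\rceil$ and $l=\lfloor qk/J\rfloor$. We obtain a relation
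\[
\sum_{j=0}^JF_j\,w^{jl}=0
\]
with $F_j\in A$ not all zero. For large $n$ the $F_j(x_n)$ are not all zero. The height of a root of a polynomial is at most the projective height of its coefficients plus $O(1)$, so
\[
l\,h(x_n)\leq k\sum_ih(f_i(x_n))+\sum_sh(u_s(x_n))+O(1)\qquad(n\to\infty).
\]
By \eqref{height-eq1} this gives $l\leq2dqk\eta+c''$, with $c''$ independent of $k$. Letting $k\to\infty$ we get $1/J\leq2d\eta$, which is false for small $\eta$.
\end{pf}

\subsection{Ramification at large primes}
Fix polynomials $g_1,\ldots,g_{s_0}\in\Z[z_1,\ldots,z_N]$ whose common zero set in $X$ is $X\setminus U$.
\begin{prop}\label{ram-prop}
There are $\eta>0$ and $p_1$, depending only on $N$, with the following property. Let $p>p_1$ and $x\in X(\Qb_p)$. Let $\Lambda\subset V$ be a Lagrangian such that $x^\chi\in\mu'$ for all $\chi\in\Xi\cap\Lambda^\perp$. Suppose that all coordinates of $P(x)$, and at least one $g_i(x)$, have absolute value in $[p^{-\eta},p^\eta]$. Then all coordinates of $P(x)$ are units and lie in $H_p$.
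\end{prop}
\begin{pf}
Let $m$ be as in \S\ref{rigid-sect}. The letter $c$ denotes constants depending only on $N$. Let $\chi$ run over a basis of $\Xi\cap\Lambda^\perp$, and put $f_\chi(t)=(x+t)^\chi/x^\chi-1$. This is a power series in the $t_j/z_j$ and $t_j/(1-z_j)$ with integer coefficients. We first show that for each $j$ there is a polynomial $Q_j$ of degree less than $m$, whose largest coefficient has absolute value $1$, such that
\begin{equation}\label{ram-eq1}
|Q_j(t_j)|\leq p^{c\eta}\max\big(\max_\chi|f_\chi(t)|,\ \|t\|^m\big)\qquad\text{for }\|t\|<p^{-\eta}.
\end{equation}

The point $\Lambda$ has $p$-integral coordinates in one of the $2^N$ standard affine charts of $\cG$. Over this chart, consider the matrix of products of generators of $I$ with monomials, taken modulo $\fm^m$. By the Nullstellensatz, a power of $g_i$ lies in the ideal generated by the minors which define $\Sigma_m$. For large $p$ all coefficients in these identities are $p$-integral. Hence at $(x,\Lambda)$ the entries of the matrix are at most $p^{c\eta}$, and one of these minors is at least $p^{-c\eta}$.

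By Cramer's rule, every monomial of degree less than $m$ is then a combination of $m-1$ fixed monomials and of the rows of the matrix, with coefficients at most $p^{c\eta}$. Applying this to $1,t_j,\ldots,t_j^{m-1}$, we can eliminate the fixed monomials. Since $p>m$, the series $\log(1+f_\chi)$ is congruent modulo $\fm^m$ to $f_\chi$ times a $p$-integral polynomial in $f_\chi$. This proves \eqref{ram-eq1}.

Let $K$ be the maximal unramified extension of $\Q_p$ and $\pi$ a uniformizer of $K(x)$. Write each coordinate of $P(x)$ as the value at $s=\pi$ of $s^ku(s)$, where $k\in\Z$, $u\in\cO_K[s]$ and $u(0)$ is a unit. Let $Z_j(s)$ and $Z_j'(s)$ be the Laurent polynomials so attached to $z_j$ and $1-z_j$.

A polynomial in $\cO_K[s]$ which vanishes at $\pi$ is divisible by the Eisenstein polynomial of $\pi$. So it is at most $p^{-1}$ on the circle $|s|=|\pi|$. On this circle we therefore have $|Z_j+Z'_j-1|\leq p^{-1+\eta}$. Likewise the monomial $\chi$ in the $Z_j,Z'_j$ differs from $x^\chi\in\cO_K^\times$ by at most $p^{-1}$. Putting $t(s)=(Z_j(s)-z_j)_j$, we obtain
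\begin{equation}\label{ram-eq2}
|f_\chi(t(s))|\leq p^{-1+2\eta}\qquad\text{for }|s|=|\pi|.
\end{equation}

Put $\rho=p^{-1/(2m)}$. We claim that $\|t(s)\|\leq\rho$ on the circle. Suppose not. The maximum of $\|t\|$ on the disc $|s-\pi|\leq\rho'$ increases continuously from $0$ to its maximum on the circle as $\rho'$ goes from $0$ to $|\pi|$. So it equals $\rho$ on one such disc. Some $t_j$ maps that disc onto the closed disc of radius $\rho$ around $0$. Avoiding the residue classes of the roots of $Q_j$, we find $s$ with $\|t(s)\|=\rho$ and $|Q_j(t_j(s))|\geq\rho^{m-1}$. By \eqref{ram-eq1} and \eqref{ram-eq2},
\[
\rho^{m-1}\leq p^{c\eta}\max(p^{-1+2\eta},\rho^m).
\]
This is false if $\eta$ is small in terms of $N$, and the claim follows.

By the claim, $z_j$ is within $\rho$ of the constant coefficient of $Z_j$, which lies in $K$. We may assume $\eta<1/(2m)$. Then $z_j$ and $1-z_j$ have integral valuations, so they are units, and they lie in $\mu'\cdot(1+p^{1/(2m)}\cO)$. This group is contained in $H_p$ if $p>2m$.
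\end{pf}

\begin{cor}\label{ram-cor}
Let $p>p_1$. Let $x\in X_N(\Qb)$ be a rigid Bloch point attached to $\Lambda$, such that $x^\chi$ has order prime to $p$ for all $\chi\in\Xi\cap\Lambda^\perp$. Then the coordinates of $P(\iota x)$ are units in $H_p$ for all $\iota$ outside a set of measure at most $c_N/\log p$, where $c_N$ depends only on $N$.
\end{cor}
\begin{pf}
Choose $i$ with $g_i(x)\neq0$. By Proposition \ref{height-prop}, this number and the coordinates of $P(x)$ have bounded height. Now apply \eqref{height-eq} and Proposition \ref{ram-prop}.
\end{pf}

\section{Proof of Main Theorem : Part 1}\label{pf1-sect}
In this section $p$ is an arbitrary prime.
\subsection{Analytic differentials}
Fix a non-principal ultrafilter on the positive integers. Limits, and the words ``for almost all $n$'', refer to it. Let $\cC$ be the ring of bounded sequences in $\Qb_p$ modulo the sequences with limit $0$. It is a complete algebraically closed valued field containing $\Qb_p$. We write $\lim y_n$ for the class of $(y_n)$. Fix $\sigma\in\mathrm{Gal}(\Qb_p/\Q_p)$ inducing the $p$-th power map on the residue field. It acts termwise on $\cC$ as an isometric automorphism.

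Let $\Omega$ be the quotient of $\Omega^1_{\cC/\Q}$ by the relations
\[
d(f(y))=\sum_i\frac{\partial f}{\partial Y_i}(y)\,dy_i,\qquad f\in\Q_p\langle Y_1,\ldots,Y_k\rangle,\quad|y_i|\leq1 .
\]
Then $\sigma$ acts semilinearly on $\Omega$ and commutes with $d$. The dual $\Delta$ of $\Omega$ is the space of derivations of $\cC$ which obey this chain rule. It is closed under the Lie bracket. The chain rule also holds for a variable $y$ with $|y|<1$ in a series which converges on the open unit disc, because such a series is a Tate series in $y$ and $y^k/p$ for large $k$.

\begin{lem}\label{kernel-lem}
The kernel of $d:\cC\to\Omega$ is $\Qb_p$.
\end{lem}
\begin{pf}
Clearly $d\Qb_p=0$. Suppose that $dy_1=0$ and $|y_1|\leq1$. This follows from finitely many of the relations. Collect their arguments in one tuple $y=(y_1,\ldots,y_k)$. The image $A$ of $\Q_p\langle Y\rangle$ in $\cC$ is an affinoid domain, so it is finite over a Tate algebra $A_0$.

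The partial derivatives of $A_0$ extend to $\mathrm{Frac}(A)$. They map $A$ continuously into a finite $A$-module, so they satisfy the finitely many relations in question. Extend them in any way to $\cC$. They must then kill $y_1$. Hence they kill the coefficients of the minimal polynomial of $y_1$ over $A_0$, and these coefficients lie in $\Q_p$.
\end{pf}

\subsection{Differential equation for the regulator}
We first treat a single coordinate. Let $z_n\in\Qb_p\setminus\{0,1\}$ be such that $z_n$ and $1-z_n$ lie in $H_e$ and have bounded valuations. Put $z=\lim z_n$, $\lambda=\dlog P(z)$ and
\begin{gather*}
\ell_n:=\log P(z_n),\qquad\nu_n:=p^{-1}\sigma\ell_n-\ell_n,\\
G_n:=(p^{-2}\sigma-1)D_p(z_n)-\tfrac12\,\omega(\ell_n,p^{-1}\sigma\ell_n).
\end{gather*}
\begin{lem}\label{de-lem}
The limits $\nu=\lim\nu_n$ and $G=\lim G_n$ exist in $\cC^2$ and $\cC$, and
\begin{equation}\label{de-eq}
d\nu=p^{-1}\sigma\lambda-\lambda,\qquad dG=\omega(\nu,\lambda)+\tfrac12\,\omega(\nu,d\nu).
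\end{equation}
\end{lem}
\begin{pf}
Let $w_n$ be $z_n$ or $1-z_n$. Its valuation is the same for almost all $n$, and $(\sigma w_n/w_n^p)^e\in p^\Z(1+p\cO)$. Hence
\begin{equation}\label{de-eq1}
\sigma w/w^p=c(1+y),\qquad c\in\Qb_p^\times,\quad y\in\cC,\quad|y|<1 .
\end{equation}
The corresponding component of $\nu$ is $p^{-1}(\log c+\log(1+y))$. This gives the first formula.

Both sides of the second formula change sign under $z\mapsto1-z$ and $z\mapsto1/z$, by (D3). So we may assume that $|z|<1$ or $|z|=|1-z|=1$. In the first case
\[
G=p^{-2}\Li_2(\sigma z)-\Li_2(z)+\tfrac12\,\nu'\big(p^{-1}\log(1-\sigma z)+\log(1-z)\big),
\]
where $\nu'$ is the first component of $\nu$. The formula follows by differentiating these series.

In the second case \eqref{de-eq1} gives $|\sigma z-z^p|<1$ in $\cC$. For $Z,Z'\in\Qb_p$ with $|Z|=|1-Z|=1$ and $|Z'-Z^p|<1$, put $\ell=\log P(Z)$, $\ell'=p^{-1}\log P(Z')$ and
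\[
G(Z,Z'):=p^{-2}D_p(Z')-D_p(Z)-\tfrac12\,\omega(\ell,\ell').
\]
Then $G_n=G(z_n,\sigma z_n)$. By (D1) we have $dD_p=\frac12\omega(\ell,d\ell)$. Together with (D2) this gives
\begin{equation}\label{de-eq2}
dG(Z,Z')=\tfrac12\,\omega(\ell'-\ell,\,d\ell+d\ell'),\qquad G(Z,Z^p)=-\ln_2^{(p)}(Z).
\end{equation}
With $Y=Z'-Z^p$ we have
\[
\ell'-\ell=\Big(p^{-1}\log\big(1+\tfrac{Y}{Z^p}\big),\ \ \ln_1^{(p)}(Z)+p^{-1}\log\big(1-\tfrac Y{1-Z^p}\big)\Big).
\]
Integrate \eqref{de-eq2} with respect to $Y$. We see that $G(Z,Z')$ is a power series in $Y$ over $\Q_p\langle Z,Z^{-1},(1-Z)^{-1}\rangle$ which converges for $|Y|<1$, and that \eqref{de-eq2} is an identity of such series. Evaluating it at $(z,\sigma z)$ gives the formula.
\end{pf}

\subsection{An isotropic subspace}
Let $N=N_1+\cdots+N_r$, so that $X=\prod X_{N_i}$ and $V=\bigoplus V_i$. We write $x=(x^{(1)},\ldots,x^{(r)})$. Let $\omega^{(i)}$ be the standard form on $V_i$. For a vector $a$ with $r$ entries we now write $\omega_a=\sum a_i\omega^{(i)}$, and similarly $\delta_a$.

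\begin{thm}\label{local-thm}
Let $x_n\in X(\Qb_p)$ be points such that $\delta(x_n^{(i)})=0$ for all $i$, and such that the coordinates of $P(x_n)$ lie in $H_e$ and have bounded valuations. Suppose that each block $x^{(i)}$ of $x=\lim x_n$ is rigid. Let $E$ be a finite extension of $\Q_p$, and let $a_n\in\Z_p^r$ satisfy
\[
\sum_ia_{n,i}\,D_p(x_n^{(i)})\in E,
\]
where $D_p$ of a tuple is the sum over its entries. Put $a=\lim a_n\in\Z_p^r$. Then $\omega_a$ vanishes on $T(x/\Qb_p)$.
\end{thm}
\begin{pf}
We may assume that $E$ is Galois over $\Q_p$. Let $x_n^{(i)}$ be attached to $\Lambda_n^{(i)}$, and put $\Lambda_n=\bigoplus\Lambda^{(i)}_n$. By compactness $\Lambda_n$ has a limit $\Lambda=\bigoplus\Lambda^{(i)}\subset V_{\Q_p}$, and each $\Lambda^{(i)}$ is Lagrangian.

Apply Lemma \ref{de-lem} to all coordinates, and use $\ell_n$, $\nu$, $\lambda$ for the resulting vectors. Both $\ell_n$ and $\sigma\ell_n$ lie in $\Lambda_n\ot\Qb_p$. Hence $\nu\in\Lambda\ot\cC$ and $d\nu\in\Lambda\ot\Omega$. The terms $\omega^{(i)}(\ell_n,\sigma\ell_n)$ and $\omega^{(i)}(\nu,d\nu)$ therefore vanish, and
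\[
d\Big(\lim\,(p^{-2}\sigma-1)D_p(x_n^{(i)})\Big)=\omega^{(i)}(\nu,\lambda).
\]
A bounded sequence in $E$ has its limit in $E$. So the hypothesis gives
\begin{equation}\label{local-eq1}
\omega_a(\nu,\lambda)=0 .
\end{equation}

Let $\Omega_0\subset\Omega$ be the $\cC$-span of the components of $\lambda$. It is spanned by the forms $\chi(\lambda)$ with $\chi\in\Lambda^\perp$. Otherwise there is $\partial\in\Delta$ with $0\neq\lambda(\partial)\in\Lambda\ot\cC$. Then $T(x^{(i)}/\ker\partial)$ is non-zero for some $i$, and it is isotropic by Lemma \ref{ax-lem}. This contradicts the rigidity of $x^{(i)}$.

Choose a basis $\theta_k=\chi_k(\lambda)$ of $\Omega_0$ with $\chi_k\in\Lambda^\perp\subset V^\vee_{\Q_p}$. Write $\lambda=\sum v_k\theta_k$ with $v_k\in V_\cC$. Since $\chi_k(\nu)=0$, the first formula of \eqref{de-eq} yields
\begin{equation}\label{local-eq2}
\sigma\theta_k=p\,\theta_k,\qquad d\nu=\sum_k(\sigma v_k-v_k)\,\theta_k .
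\end{equation}
We claim the following.
\begin{description}
\item[(C)] If $\psi\in V^\vee\ot\Qb_p$ and $\psi(v_k)$ is fixed by $\sigma$, then $\psi(v_k)\in\Qb_p$.
\end{description}
Choose $\partial_k\in\Delta$ dual to the $\theta_k$, so that $v_k=\lambda(\partial_k)$. If $\partial\in\Delta$ kills $\Omega_0$, then $\partial v_k=\lambda([\partial,\partial_k])$. Since $\chi_l(v_k)$ is $0$ or $1$, every $\theta_l$ vanishes on $[\partial,\partial_k]$. Hence $\partial v_k=0$. This shows that $d\psi(v_k)=\sum c_l\theta_l$ for some $c_l\in\cC$. If $\psi(v_k)$ is fixed by $\sigma$, then $c_l=p\,\sigma(c_l)$ by \eqref{local-eq2}. As $\sigma$ is an isometry, $c_l=0$. Now (C) follows from Lemma \ref{kernel-lem}.

Fix a complement of $\Lambda$ in $V_{\Q_p}$. Write accordingly $v_k=\tau_k+u_k$ with $u_k\in\Lambda\ot\cC$. Since $d\nu\in\Lambda\ot\Omega$, \eqref{local-eq2} shows that $\sigma\tau_k=\tau_k$. So $\tau_k\in V\ot\Qb_p$ by (C). Equation \eqref{local-eq1} says that $\omega_a(\nu,\tau_k)=0$ for all $k$. Differentiating it, we get
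\[
\omega_a(\sigma v_l-v_l,\tau_k)=0 .
\]
Hence $\omega_a(\tau_k,v_l)$ is fixed by $\sigma$. By (C) it lies in $\Qb_p$, and so does $\omega_a(\tau_k,u_l)$.

Let $\rho,\rho':\cC\to\Qb_p$ be any $\Qb_p$-linear maps. We have $\rho v_k=\rho(1)\tau_k+\rho u_k$, and $\Lambda$ is $\omega_a$-isotropic. Therefore
\[
\omega_a(\rho v_k,\rho'v_l)=\rho(1)\rho'(1)\,\omega_a(v_k,v_l).
\]
This is zero, because the $v_k$ are tangent to $X$. So the vectors $\rho v_k$ span an $\omega_a$-isotropic subspace $\Lambda'\subset V\ot\Qb_p$, and $\lambda\in\Lambda'\ot\Omega$. The theorem follows from Lemma \ref{ax-lem}, applied to $\Delta$.
\end{pf}

\section{Proof of Main Theorem : Part 2}\label{pf2-sect}
\subsection{Elements of small height}
Let $(x_n)$ be a sequence of bounded height which is generic in an irreducible variety $Y\subset X_{\Qb}$. For a subgroup $S\subset\Xi$, let $S(Y)$ be the group of functions $x\mapsto x^\chi$ on $Y$ with $\chi\in S$. We say that $S$ is {\it faithful at $n$} if evaluation at $x_n$ is injective on $S(Y)_\Q$. For $k\geq1$, put $B_n(S,k):=\emptyset$ if $S$ is faithful at $n$. Otherwise put
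\[
B_n(S,k):=\{\iota\mid(\iota x_n^\chi)^k\in p^\Z(1+p\cO)\text{ for all }\chi\in S\}.
\]
\begin{lem}\label{small-lem}
The measure of $B_n(S,k)$ tends to $0$ as $n\to\infty$.
\end{lem}
\begin{pf}
Let $f_1,\ldots,f_s\in S(Y)$ be a basis of $S(Y)_\Q$. Suppose that $S$ is not faithful at $n$. The height extends to a norm on $\Qb^\times\ot\R$, and the $f_i(x_n)$ span a subspace of dimension less than $s$. The $(R+1)^s$ products $f^\alpha(x_n)$ with $0\leq\alpha_i\leq R$ lie in a ball of radius $O(R)$ in this subspace.

Given $\eta>0$, two of these products are therefore within $\eta$ of each other, for some $R$ independent of $n$. Their quotient $t$ has $h(t)<\eta$. It is the value at $x_n$ of one of finitely many non-torsion elements of $S(Y)$. So for any fixed $j$ we have $t^{kp^j}\neq1$ when $n$ is large.

Let $\iota\in B_n(S,k)$. Either $\iota t$ is not a unit and $|\log|\iota t||\geq k^{-1}\log p$, or $|\iota t^{kp^j}-1|\leq p^{-j-1}$. Apply \eqref{height-eq} to $t$ and to $t^{kp^j}-1$. The measure of $B_n(S,k)$ is at most
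\[
\frac{2k\eta}{\log p}+\frac{kp^j\eta+\log2}{(j+1)\log p}.
\]
This is as small as we like if we take first $j$ large and then $\eta$ small.
\end{pf}

\subsection{Construction of a functional equation}
\begin{prop}\label{global-prop}
Let $p$ be any prime and $N,e\geq1$. Suppose that each $\beta\in\cS$ has a rigid presentation $x$ of length at most $N$, such that the coordinates of $P(\iota x)$ lie in $H_e$ outside a set of $\iota$ of measure at most $\ve/(2r)$. Then $\cS$ satisfies $\LI(p,r,\ve)$.
\end{prop}
\begin{pf}
Suppose that the property fails for some $E$. Enumerate the countable set $(\Z^r\setminus\{0\})\times\cB$. For each $n$ there are $\beta_{n,1},\ldots,\beta_{n,r}\in\cS$ which satisfy none of the first $n$ equations, and whose values $D_p(\iota\beta_{n,i})$ are dependent modulo $E$ on a set of measure greater than $\ve$. We shall find $b\ne0$ such that $\sum b_i\beta_{n,i}$ is constant along a subsequence. This is a contradiction.

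Let $x_n^{(i)}$ be the given presentation of $\beta_{n,i}$. Passing to a subsequence, we may assume that its length $N_i$ is constant, and that $x_n=(x_n^{(i)})_i$ is generic in an irreducible variety $Y\subset\prod X_{N_i}$ over $\Qb$. By Proposition \ref{height-prop}, $h(x_n)$ is bounded. There is a set $A_n$ of measure at least $\ve/2$ on which the values are dependent modulo $E$ and all coordinates of $P(\iota x_n)$ lie in $H_e$.

We choose $\iota_n\in A_n$ with the following two properties.
\begin{description}
\item[(a)] For each polynomial $g$ over $\Z$ which does not vanish on $Y$, the numbers $|\log|g(\iota_nx_n)||$ are bounded for large $n$.
\item[(b)] For each pair $(S,k)$, we have $\iota_n\notin B_n(S,k)$ for large $n$.
\end{description}
To do this, enumerate the polynomials $g$. The height of $g(x_n)$ is bounded. So by \eqref{height-eq} we can fix a bound in (a) for the $j$-th polynomial which excludes a set of measure at most $2^{-j-2}\ve$ whenever $g(x_n)\ne0$. Next enumerate the pairs $(S,k)$. By Lemma \ref{small-lem} there are integers $j_n\to\infty$ such that the first $j_n$ sets $B_n(S,k)$ have total measure less than $\ve/4$. The excluded sets do not cover $A_n$.

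By (a), the limit $x=\lim\iota_nx_n$ is a point of $X(\cC)$. It satisfies exactly the polynomial equations over $\Z$ which hold on $Y$. In particular its blocks are rigid, and $\Xi(Y)$ is identified with the group of the $x^\chi$. Choose a primitive vector $a_n\in\Z_p^r$ giving a dependence at $\iota_n$. Its limit $a$ is non-zero. By Theorem \ref{local-thm}, $\omega_a$ vanishes on $T=T(x/\Qb_p)$. This is a system of linear equations for $a$ with rational coefficients. So there is $b\in\Z^r\setminus\{0\}$ such that $\omega_b$ vanishes on $T$.

Put $S=\Xi\cap T^\perp$. For $\chi\in S$ we have $x^\chi\in\Qb_p^\times$. Every element of $\Qb_p^\times$ has a power in the open subgroup $p^\Z(1+p\cO)$. Hence there is a $k$ such that, for almost all $n$, we have $(\iota_nx_n^\chi)^k\in p^\Z(1+p\cO)$ for all $\chi\in S$. By (b), $S$ is faithful at almost all $n$.

By Lemma \ref{tame-lem}, the value of $\delta_b$ at the generic point of $Y$ lies in $\bigwedge^2S(Y)_\Q$. Its specialization at $x_n$ is $\sum b_i\delta(x_n^{(i)})=0$. Since $S$ is faithful at some $n$, this value is itself zero. Lemma \ref{const-lem} now shows that $\sum b_i\beta_{n,i}$ is independent of $n$.
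\end{pf}

We can now prove Theorem \ref{main}. By Proposition \ref{short-prop}, each class under consideration has a rigid presentation $x$ over an extension $F'$ of degree at most $d_N$ of the given field $F$.

In case (1), the ramification indices of $F'$ above $p$ are at most $e_0d_N$. So all $\iota(F'^\times)$ lie in a fixed $H_e$, and Proposition \ref{global-prop} applies.

In case (2) we have $[F(\zeta_p):F]=p-1$. If $p-1>d_N$, then all roots of unity in $F'$ have order prime to $p$. By Corollary \ref{ram-cor}, Proposition \ref{global-prop} applies with $e=p$ as soon as $p$ is large in terms of $N$, $r$ and $\ve$. This proves Theorem \ref{main}.

\section{$p$-adic volumes of hyperbolic $3$-manifolds}
By a hyperbolic manifold we mean an oriented complete hyperbolic $3$-manifold of finite volume. Neumann and Yang attach to such an $M$ its {\it Bloch invariant} $\beta(M)\in\cB$, which satisfies $D_\infty(\beta(M))=\vol(M)$ (\cite{NY} Theorems 1.1--1.3). We call $\vol_p(M):=\reg_p(\beta(M))$ the {\it $p$-adic volume} of $M$.

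We recall the theorem of J{\o}rgensen and Thurston (\cite{Th} Chapters 5 and 6). Any infinite set of hyperbolic manifolds of bounded volume contains a sequence of Dehn fillings $M_n$ of one cusped manifold $M_0$, in which the holonomy representations and the volumes converge to those of $M_0$. Here some cusps may be left unfilled. Moreover, only finitely many hyperbolic manifolds have a given volume.

\begin{lem}\label{pos-lem}
A point $x\in X(\C)$ with $\mathrm{Im}\,z_j>0$ for all $j$ is rigid.
\end{lem}
\begin{pf}
Otherwise a non-zero tangent vector $v=(t_j/z_j,\,-t_j/(1-z_j))_j$ of $X$ at $x$ lies in $T_\C$ for a rational isotropic $T$. Then $\bar v\in T_\C$, so $\omega(v,\bar v)=0$. But
\[
\omega(v,\bar v)=\sum_j\frac{|t_j|^2(z_j-\bar z_j)}{|z_j(1-z_j)|^2}\neq0 .
\]
\end{pf}

\begin{thm}\label{hyp-thm}
Let $v_0>0$, $r\geq1$ and $\ve>0$. For all sufficiently large primes $p$, the set $\{\beta(M)\mid\vol(M)\leq v_0\}$ satisfies $\LI(p,r,\ve)$.
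\end{thm}
\begin{pf}
We claim that there is a bound $R$ with the following property. For each $M$ with $\vol(M)\leq v_0$, some multiple $d\beta(M)$ with $1\leq d\leq R$ has a rigid presentation $x$ of length at most $R$, attached to a Lagrangian $\Lambda$ such that all $x^\chi$ with $\chi\in\Xi\cap\Lambda^\perp$ have order at most $R$. Granting this, Corollary \ref{ram-cor} and Proposition \ref{global-prop} apply to these multiples for large $p$. The theorem follows, since $d$ takes finitely many values.

For each single $M$ such a bound exists, by Proposition \ref{short-prop}. It is therefore enough to find a bound for the late terms of a sequence of fillings $M_n$ of $M_0$ as above.

By \cite{LST}, some finite cover $M'$ of $M_0$ has a triangulation by $N$ positively oriented ideal tetrahedra. Let $d$ be the degree of the cover. For each cusp of $M_0$, choose a point of $\bP^1(\C)$ fixed by the image of its peripheral group in $\pi_1(M_n)$. This gives an equivariant map on the ideal vertices, and hence shapes $x_n\in X_N(\Qb)$ for the tetrahedra of $M'$. They converge to the shapes of the complete structure. By Lemma \ref{pos-lem}, $x_n$ is rigid for large $n$.

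The tetrahedra define a class in $H_3(\pi_1(M_n),\bP^1(\C))$. This group is infinite cyclic, and its generator maps to $\beta(M_n)$ (\cite{NY} \S\S3--4). So $x_n$ presents an integer multiple of $\beta(M_n)$. Comparing volumes, we see that the multiple is $d$ for large $n$.

Let $c$ be the number of cusps of $M'$. The edges and the peripheral curves of $M'$ define elements of $\Xi$, namely the exponents in the gluing equations and in the holonomies. By \cite{NZ} \S2, the edges span a lattice $\Xi_0$ of rank $N-c$. Together with a homology basis of each cusp torus they span a lattice $\Xi_1=\Xi_0\oplus\Z^{2c}$. On $\Xi_1$, the symplectic form dual to $\omega$ has radical $\Xi_0$, and it induces a multiple of the intersection form on $\Z^{2c}$.

On each cusp of $M'$ above a filled cusp, take the primitive class which maps to a multiple of the filling slope. On the other cusps take any primitive class. These classes and $\Xi_0$ span an isotropic direct summand of $\Xi_1$ of rank $N$, on which $x_n^\chi=\pm1$. Its annihilator $\Lambda_n$ is Lagrangian. Its index in $\Xi\cap\Lambda_n^\perp$ divides the order of the torsion subgroup of $\Xi/\Xi_1$, which is independent of $n$. This proves the claim.
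\end{pf}

\begin{cor}\label{hyp-cor}
Let $v_0>0$, and let $p$ be sufficiently large. Then $M\mapsto\vol_p(M)$ has finite fibers on the set of hyperbolic manifolds of volume at most $v_0$. In particular, all but finitely many of them have non-zero $p$-adic volume.
\end{cor}
\begin{pf}
By Theorem \ref{hyp-thm} and Corollary \ref{main-cor} (1), a fiber gives finitely many Bloch invariants. These give finitely many volumes, and hence finitely many manifolds.
\end{pf}

\end{document}
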